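# Logic and Rational Languages of Scattered and Countable Series-Parallel Posets: a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an alphabet. Amrane and Bedon showed that a language of countable scattered series-parallel posets labeled by $A$ is rational if and only if it is definable in P-MSO, an extension of monadic second-order logic by Presburger arithmetic. We give a short proof of both implications, with effective translations. It relies only on the corresponding theorem for words and on classical facts about semi-linear sets. Closure under complement, which the original proof assumes, is proved along the way. We also show that the theorem requires iterated substitution to be read as a least fixed point.

## 1 Introduction

The theorem of Büchi, Elgot and Trakhtenbrot identifies the rational languages of finite words with those definable in monadic second-order logic (MSO). Two of its extensions meet in this paper. The first concerns words indexed by countable scattered linear orderings. Their rational languages were introduced by Bruyère and Carton [8], complemented by Rispal and Carton [16], and characterized by MSO by Bedon, Bès, Carton and Rispal [4]. The second concerns finite series-parallel posets, a model of fork-join concurrency. Their rational languages, due to Lodaya and Weil [14], go beyond MSO, and Bedon [2] captured them with the logic P-MSO.

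The class $SP^\diamond(A)$ of Bedon and Rispal [5] contains both kinds of structures. Amrane and Bedon [1] showed that its rational languages are, effectively, those definable in P-MSO. Theirs is the only proof we know of. It rewrites a rational expression, compiles it into a graph with two kinds of edges, and breaks the cycles of this graph with two layers of coloring. The converse is outlined from the Kleene theorem for branching automata [5] and from Bedon's complementation theorem [3].

We prove this result (Theorem 13) without using any result of [1, 2, 3, 5]. We quote three theorems: the case of words [4], Parikh's theorem [15], and the theorem of Ginsburg and Spanier [11]. All three are also used in [1]. One definition needs care. Iterated substitution is printed in [1] as a union of finite iterates, but is used there as a least fixed point. We adopt the second meaning, since the theorem is false under the first (Remark 7 and Proposition 27).

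The proof rests on two observations.

- Every rational language belongs to a finite family whose members are *word* expressions over the letters and the parallel products of two members. Recording which members contain a poset gives a deterministic automaton, and hence complementation (Section 5).
- The states of this automaton can be written on the elements of the poset. We read the state of a factor from the colors of its monochromatic maximal antichains (Section 6).

The two translations follow in Sections 7 and 8.

Several ideas are borrowed. Our automata are a transfinite variant of the Presburger tree automata of Seidl, Schwentick and Muscholl [17]. Reading a parallel product as one letter is the principle of pomset automata [12], and Parikh's theorem is applied to nested parallel products in [1, 2]. Equations are solved by the usual elimination method, associated with Bekić [6]. Guessing a labeling of factors through sets of elements is the strategy of [1], and Proposition 23 plays the role of Propositions 73 and 78 there. Related encodings of the nodes of finite trees by their leaves appear in [7, 9, 10]. The behavior of maximal antichains under the two products is familiar from read-once formulæ [13], though we have not seen it used for such an encoding.

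## 2 Notation, linear orderings and posets

We write $[n]=\{1,\dots,n\}$. Alphabets are finite. A linear ordering is *scattered* if the rationals do not embed in it, and $\mathcal S$ is the class of countable scattered linear orderings. Posets are labeled and taken up to isomorphism. Subsets carry the induced order and labels, and $\epsilon$ is the empty poset.

The *parallel product* $P\parallel P'$ is the disjoint union. The *sequential product* $\prod_{j\in J}P_j$ is the disjoint union in which, moreover, $P_j$ lies entirely below $P_k$ whenever $j<k$.

▶ **Definition 1.** *$SP^\diamond(A)$ is the least class that contains $\epsilon$ and the singletons $a\in A$, and is closed under $\parallel$ and under sequential products indexed by orderings of $\mathcal S$. Its linearly ordered members are the* words*, and they form $A^\diamond$.*

From now on all posets belong to some $SP^\diamond(A)$. By induction on the definition, their antichains are finite and their subsets are again in $SP^\diamond(A)$.

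A poset is *parallel* if it is the parallel product of two non-empty posets. It is *sequential* if it is a singleton or the sequential product of two non-empty posets. The *components* of a poset are the connected components of its comparability graph. Its *blocks* are those of its incomparability graph.

▶ **Lemma 2.** *Every poset is a finite parallel product of sequential posets, and these are necessarily its components. Every poset is a product $\prod_{j\in J}B_j$, $J\in\mathcal S$, of singletons and parallel posets, and these are necessarily its blocks.*

**Proof.** Both factorizations exist by induction on Definition 1 and associativity. They are unique because a sequential poset has a connected comparability graph, and a singleton or a parallel poset has a connected incomparability graph. ◀

Write $F\prec P$ if $F$ is a subset of $P$ and some element of $P\setminus F$ is incomparable with all of $F$. The *children* of $P$ are the components of its parallel blocks. Every child $F$ satisfies $F\prec P$.

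▶ **Lemma 3.** *The relation $\prec$ is well-founded.*

**Proof.** If $P_0\succ P_1\succ\cdots$, choose $x_n\in P_n\setminus P_{n+1}$ incomparable with all of $P_{n+1}$. The $x_n$ form an infinite antichain of $P_0$. ◀

▶ **Definition 4.** *A* factor *of $P$ is a non-empty subset $F$ such that each element of $P\setminus F$ is below all of $F$, above all of $F$, or incomparable with all of $F$. A* branch *of $P$ is a component of a parallel factor of $P$.*

Factors are the good intervals of [1]. Blocks, components and factors of factors are factors.

▶ **Lemma 5.** *The branches of $P$ are its children and the branches of its children.*

**Proof.** These sets are branches by the preceding sentence. Conversely, let $G$ be a parallel factor. Its incomparability graph is connected, so $G$ lies in one block $B$, which must be parallel. If $G$ lies in one component of $B$, it is a parallel factor of that child.

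Otherwise $G$ meets two components of $B$. Let $p\in B$ be comparable with an element of $G$. It is incomparable with an element of $G$ taken in another component, so $p\in G$. Thus $G$ is a union of components of $B$, and its components are children of $P$. ◀

## 3 Rational languages

### 3.1 Rational languages of $SP^\diamond(A)$

Products extend to languages elementwise. The *sequential operations* are:

- the product $L\cdot L'$;
- the iterations $L^*$, $L^\omega$, $L^{-\omega}$, $L^\natural$, $L^{-\natural}$, which collect the products of members of $L$ indexed respectively by a finite ordering, $\omega$, its reverse, a countable ordinal, and the reverse of a countable ordinal;
- $L\diamond L'$, which collects the products $\prod_{j\in J\cup\hat J^*}P_j$ with $J\in\mathcal S$ non-empty, $P_j\in L$ for $j\in J$, and $P_j\in L'$ for $j\in\hat J^*$. Here $\hat J^*$ is the set of cuts of $J$ with two non-empty sides, each placed between its sides.

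Given languages $K_b$ not containing $\epsilon$, the *substitution* $L[b\mapsto K_b]$ consists of the posets obtained from a member of $L$ by replacing, independently, each element labeled $b$ by a member of $K_b$. Letters not mentioned are unchanged. Substitution is associative, and it commutes with union, $\parallel$ and the sequential operations.

We write $K\circ_\xi L=L[\xi\mapsto K]$. For $\epsilon\notin L$, the *iterated substitution* $L^{*\xi}$ is the least language $M$ of non-empty posets such that
$$M=\{\xi\}\cup(M\circ_\xi L).\tag{1}$$
It exists because the right-hand side is monotone in $M$.

▶ **Definition 6.** *The* rational *languages are obtained from $\emptyset$, $\{\epsilon\}$ and the letters by union, $\parallel$, the sequential operations, $K\circ_\xi L$ with $\epsilon\notin K$, and $L^{*\xi}$ with $\epsilon\notin L$. In the last case, every element labeled $\xi$ in a member of $L$ must be incomparable with some other element. Expressions may use auxiliary letters. A language is* word-rational *if only union and the sequential operations are used.*

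▶ **Remark 7.** In [1], $L^{*\xi}$ is printed as $\bigcup_{i\in\mathbb N}L^{i\xi}$, where $L^{0\xi}=\{\xi\}$ and $L^{(i+1)\xi}=(\bigcup_{j\le i}L^{j\xi})\circ_\xi L$. This is the least solution of (1) when each member of $L$ has finitely many $\xi$'s. In general it is not a solution, and the iteration must continue transfinitely. The proof in [1] treats it as a solution: Lemma 62 and Corollary 65 there yield $L^{*\xi}\circ_\xi L\subseteq L^{*\xi}$. Proposition 27 below shows that the main theorem fails if the iteration stops at $\omega$.

▶ **Lemma 8.** *If $L$ and all the $K_b$ are rational (resp. word-rational), so is $L[b\mapsto K_b]$.*

**Proof.** In the rational case, rename the letters $b$ to fresh ones and then replace these one at a time. Each step is an operation $\circ_\xi$. In the word-rational case, substitute the expressions. ◀

### 3.2 Rational languages of finite commutative words

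For an alphabet $B$, we identify $v\in\mathbb N^B$ with the antichain having $v_b$ elements labeled $b$, and write $|v|$ for its size. A subset of $\mathbb N^B$ is *semi-linear* if it is a finite union of sets $u+\mathbb Nv_1+\dots+\mathbb Nv_k$. The *Parikh vector* of a finite word counts the occurrences of each letter.

▶ **Theorem 9** ([15]). *The Parikh vectors of the words generated by a context-free grammar form a semi-linear set, computable from the grammar.*

▶ **Lemma 10.** *A semi-linear set that does not contain $0$ is a rational language of antichains.*

**Proof.** For non-zero $u,v_1,\dots,v_k$, the set $u+\mathbb Nv_1+\dots+\mathbb Nv_k$ is $\{u\}\circ_\xi(\xi\parallel\{v_1,\dots,v_k\})^{*\xi}$. ◀

## 4 Logic

### 4.1 Presburger arithmetic

Presburger formulæ are the first-order formulæ of $(\mathbb N,+)$.

▶ **Theorem 11** ([11]). *A subset of $\mathbb N^n$ is semi-linear if and only if a Presburger formula defines it. Both translations are effective.*

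In particular, semi-linear sets are effectively closed under boolean operations.

### 4.2 P-MSO

MSO has atoms $a(x)$, $x\in X$ and $x<y$, boolean connectives, and quantifiers over elements and sets.

▶ **Theorem 12** ([4], building on [8, 16]). *A language of $A^\diamond$ is word-rational if and only if it is the set of words of $A^\diamond$ satisfying some MSO sentence. Both translations are effective.*

Hence word-rational languages are effectively closed under boolean operations. Their emptiness can be read off an expression, so membership of a finite word is decidable too.

P-MSO adds the construct $\mathcal Q(Z,\psi_1,\dots,\psi_n,\rho)$, where the $\psi_i$ are P-MSO formulæ and $\rho(x_1,\dots,x_n)$ is a Presburger formula. It holds in $P$ if $Z$ is a factor of $P$ whose components can be distributed into $n$ classes such that each component of class $i$ satisfies $\psi_i$, and the sizes of the classes satisfy $\rho$.

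Inside a component, the free variables of $\psi_i$ are interpreted by restriction to that component. In particular, an atom mentioning an element outside it is false. (Letting such atoms keep their value in $P$ adds no power. One passes in the sets of elements below and above the parameter, and evaluates outside $\mathcal Q$ the atoms that involve only parameters.)

We can now state the theorem of Amrane and Bedon.

▶ **Theorem 13** ([1, Theorem 36]). *The rational languages of $SP^\diamond(A)$ are exactly the languages defined by P-MSO sentences. Both translations are effective.*

Every construction in Sections 5 to 8 is effective, and we do not repeat this in each statement.

## 5 Block automata

▶ **Definition 14.** *A* block automaton *over $A$ consists of finite sets $Q$ and $\Gamma$, a set $Q_f\subseteq Q$, and maps*
$$\iota:A\to\Gamma,\qquad g:\{v\in\mathbb N^Q:|v|\ge2\}\to\Gamma,\qquad f:\Gamma^\diamond\to Q,$$
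*such that each $g^{-1}(\gamma)$ is semi-linear and each $f^{-1}(q)$ is word-rational. It assigns a* state *$\tau(P)\in Q$ to each poset, and a* type *$\beta(B)\in\Gamma$ to each singleton or parallel poset:*

- *$\beta(a)=\iota(a)$;*
- *$\beta(B)=g(v)$ if $B$ is parallel and has $v_q$ components of state $q$, for each $q$;*
- *$\tau(P)=f\big(\prod_{j\in J}\beta(B_j)\big)$ if $P=\prod_{j\in J}B_j$ is the factorization into blocks.*

*The automaton* recognizes *$\tau^{-1}(Q_f)$.*

The state of $P$ is computed from the states of its children, so $\tau$ and $\beta$ are well defined by Lemma 3. The maps $f$ and $g$ are given by finite descriptions of their fibers.

▶ **Example 15.** Let $C,D\subseteq A$, and call *$C$-element* an element labeled in $C$. Record three facts about a poset: its number of $C$-elements truncated at $2$, whether it has a $D$-element, and whether some $C$-element is below some $D$-element.

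For a parallel product, the record is obtained from those of the components by a truncated sum and two disjunctions. For a product of blocks the rule is the same, except that the third fact also holds when a block with a $C$-element precedes a block with a $D$-element. The first rule is Presburger definable and the second is MSO definable. By Theorems 11 and 12, the records are the states and types of a block automaton. So any condition on the record defines a recognizable language.

### 5.1 From rational expressions to closed families

Put $K\parallel^{>1}K'=(K\setminus\{\epsilon\})\parallel(K'\setminus\{\epsilon\})$.

▶ **Definition 16.** *Let $\mathcal F$ be a finite family of languages of $SP^\diamond(A)$. Its* atoms *are the languages $\{a\}$ for $a\in A$ and $K\parallel^{>1}K'$ for $K,K'\in\mathcal F$. A language is* flat *over $\mathcal F$ if it is obtained from $\emptyset$, $\{\epsilon\}$ and the atoms by union and sequential operations. The family is* closed *if all its members are flat over it.*

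Name the atoms by the letters of $\Sigma=A\cup\mathcal F^2$, and let $\langle s\rangle$ be the atom named $s$. Then $K$ is flat if and only if
$$K=W_K[s\mapsto\langle s\rangle]\tag{2}$$
for some word-rational $W_K\subseteq\Sigma^\diamond$. A closed family is given by a list of such $W_K$, repetitions being allowed. Since $\epsilon\in K$ if and only if $\epsilon\in W_K$, this condition is decidable.

▶ **Example 17.** The language $L=a\circ_\xi(a(\xi\parallel\xi))^{*\xi}$ satisfies $L=a\cup a\cdot(L\parallel^{>1}L)$. So $\{L\}$ is closed.

▶ **Proposition 18.** *Every rational language belongs to a closed family, over the alphabet of all letters of its expression.*

**Proof.** We use induction on the expression. Each of $\emptyset$, $\{\epsilon\}$ and $\{a\}$ forms a closed family alone. Let $L\in\mathcal F$ and $L'\in\mathcal F'$, with both families closed.

The result of a union or a sequential operation on $L,L'$ is flat over $\mathcal F\cup\mathcal F'$. So is $L\parallel L'$, which is the union of $L\parallel^{>1}L'$, of $L'$ if $\epsilon\in L$, and of $L$ if $\epsilon\in L'$. In these cases we add the result to $\mathcal F\cup\mathcal F'$.

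For the two remaining operations, let $\epsilon\notin M$, and write $M\circ_\xi\mathcal G=\{M\circ_\xi K:K\in\mathcal G\}$. The map $K\mapsto M\circ_\xi K$ commutes with union, the sequential operations and $\parallel^{>1}$. Therefore:

> $(\ast)$ From a flat expression of $K$ over $\mathcal G$, we get an expression of $M\circ_\xi K$ by replacing the atom $\{\xi\}$ by $M$, and each other atom by an atom of $M\circ_\xi\mathcal G$.

*Case $L\circ_\xi L'$.* Since $L$ is flat over $\mathcal F$, the family $\mathcal F\cup(L\circ_\xi\mathcal F')$ is closed by $(\ast)$.

*Case $M=L^{*\xi}$.* Take $\mathcal H=\{M\}\cup(M\circ_\xi\mathcal F)$. A word of $W_L$ containing the letter $\xi$ can only produce posets in which some $\xi$ is comparable with every other element, and $L$ has no such poset. So $L$ has a flat expression without the atom $\{\xi\}$, obtained by replacing that atom by $\emptyset$. By $(\ast)$, $M\circ_\xi L$ is flat over $\mathcal H$. By (1), so is $M$. By $(\ast)$ again, so is every $M\circ_\xi K$ with $K\in\mathcal F$. ◀

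### 5.2 From closed families to block automata

▶ **Proposition 19.** *Every rational language is recognized by a block automaton.*

**Proof.** Let $L$ belong to a closed family $\mathcal F$. We may include the auxiliary letters in $A$, and restrict $\iota$ at the end. Put $Q=2^{\mathcal F}$, $\Gamma=2^\Sigma$, $Q_f=\{q:L\in q\}$, and
$$\tau(P)=\{K\in\mathcal F:P\in K\},\qquad\beta(B)=\{s\in\Sigma:B\in\langle s\rangle\}.$$
We find $\iota$, $f$ and $g$ for which these maps satisfy Definition 14. First, set $\iota(a)=\{a\}$.

Atoms contain only singletons and parallel posets. By (2) and Lemma 2, a poset with blocks $(B_j)_{j\in J}$ is in $K$ if and only if some word $\prod_{j\in J}s_j$ of $W_K$ has $s_j\in\beta(B_j)$ for all $j$. So we set
$$f(w)=\big\{K\in\mathcal F: w\in W_K[s\mapsto\{\gamma\in\Gamma:s\in\gamma\}]\big\}.$$
Its fibers are boolean combinations of word-rational languages, hence word-rational.

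For $g$, consider the context-free grammar with non-terminals $\mathcal F$, terminals $Q$, and rules
$$K\to q\ \text{ if }K\in q,\qquad K\to K_1K_2\ \text{ if the one-letter word }(K_1,K_2)\text{ is in }W_K.$$
Let $F_1,\dots,F_n$ be sequential, $n\ge1$. We claim that $F_1\parallel\dots\parallel F_n\in K$ if and only if $K$ derives a permutation of $\tau(F_1)\cdots\tau(F_n)$. For $n=1$ this is the first kind of rule. For $n\ge2$ the poset is a single block. By (2), it is in $K$ if and only if, for some rule $K\to K_1K_2$, the $F_i$ split into two non-empty groups whose parallel products are in $K_1$ and $K_2$. The claim follows by induction on $n$.

So we let $g(v)$ be the set of pairs $(K_1,K_2)$ such that $K_1K_2$ derives a word of Parikh vector $v$. Its fibers are semi-linear by Theorems 9 and 11. ◀

### 5.3 From block automata to rational expressions

Let $\xi_1,\dots,\xi_n$ be letters outside $A$. We abbreviate $E[\xi_i\mapsto X_i]$ as $E[X_1,\dots,X_n]$ or $E[\bar X]$.

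▶ **Lemma 20.** *Let $E_1,\dots,E_n$ be rational languages of parallel posets over $A\cup\{\xi_1,\dots,\xi_n\}$. The system $X_i=E_i[\bar X]$, $i\in[n]$, has exactly one solution in subsets of $SP^\diamond(A)\setminus\{\epsilon\}$, and this solution consists of rational languages.*

**Proof.** *Uniqueness.* Let $\bar X$ and $\bar Y$ be solutions. We show by $\prec$-induction on $P$ that $P\in X_i$ implies $P\in Y_i$, for all $i$. The poset $P$ comes from a member of $E_i$ by replacing each $\xi_k$ by some $F\in X_k$. That member is parallel, so $F\prec P$, and thus $F\in Y_k$. Hence $P\in E_i[\bar Y]=Y_i$.

*Existence.* We use induction on $n$, the case $n=0$ being void. The members of $E_n$ are parallel, so the side conditions of Definition 6 hold and $N=\emptyset\circ_{\xi_n}E_n^{*\xi_n}$ is rational. It does not contain $\epsilon$ and does not use $\xi_n$. Substituting $\emptyset$ for $\xi_n$ in (1) gives $N=N\circ_{\xi_n}E_n$.

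The languages $N\circ_{\xi_n}E_i$, $i<n$, are rational and consist of parallel posets. Let $X_1,\dots,X_{n-1}$ be the rational solution of their system, and put $X_n=N[X_1,\dots,X_{n-1}]$. By associativity, for every $i\le n$,
$$E_i[X_1,\dots,X_n]=(N\circ_{\xi_n}E_i)[X_1,\dots,X_{n-1}]=X_i.\qquad◀$$

▶ **Proposition 21.** *Every language recognized by a block automaton is rational.*

**Proof.** For $\gamma\in\Gamma$, let $R_\gamma$ be the set of parallel posets of type $\gamma$, and let $\xi_\gamma$ be a new letter. Define the word-rational languages
$$U_q=f^{-1}(q)\big[\gamma\mapsto\iota^{-1}(\gamma)\cup\{\xi_\gamma\}\big],\qquad U'_q=U_q\setminus\big(\{\epsilon\}\cup\{\xi_\gamma:\gamma\in\Gamma\}\big).$$
By Lemma 2, $U_q[\bar R]$ is the set of posets of state $q$, and $U'_q[\bar R]$ is the set of sequential ones among them. Hence $R_\gamma=E_\gamma[\bar R]$, where
$$E_\gamma=g^{-1}(\gamma)[q\mapsto U'_q].$$
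Each $E_\gamma$ consists of parallel posets, and is rational by Lemmas 8 and 10. By Lemma 20 the $R_\gamma$ are rational. So is $\bigcup_{q\in Q_f}U_q[\bar R]$. ◀

Replacing $Q_f$ by $Q\setminus Q_f$ complements the recognized language. Propositions 19 and 21 thus give a new proof of the theorem of [3].

▶ **Corollary 22.** *For every alphabet $A$, the rational languages of $SP^\diamond(A)$ are effectively closed under boolean operations.*

## 6 Coloring

A formula cannot quantify over maps from branches to states. We encode such maps by finitely many sets of elements.

Let $Q=\{0,\dots,m-1\}$, and call *colors* the integers of $[3m]$. A *coloring* of $P$ is a tuple $\bar X=(X_c)_{c\in[3m]}$ of subsets of $P$, which may overlap. For non-empty $F\subseteq P$, put
$$\sigma(F)=\{c:\text{some maximal antichain of }F\text{ is included in }X_c\},$$
$$\operatorname{code}(F)=\Big(\sum_{c\in\sigma(F)}c\Big)\bmod m.$$
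Both depend only on the restriction of the coloring to $F$.

A maximal antichain of a sequential product of non-empty posets is a maximal antichain of one of its terms. A maximal antichain of a parallel product is a union of maximal antichains, one from each term. So, for non-empty terms,
$$\sigma\Big(\prod_{j}B_j\Big)=\bigcup_j\sigma(B_j),\qquad\sigma(F_1\parallel\dots\parallel F_n)=\bigcap_i\sigma(F_i).\tag{3}$$

▶ **Proposition 23.** *For every map $\lambda$ from the branches of $P$ to $Q$, some coloring of $P$ satisfies $\operatorname{code}(F)=\lambda(F)$ for all branches $F$.*

**Proof.** We may assume $P\neq\epsilon$. We show by $\prec$-induction that we can also prescribe $\sigma(P)=s$, where $s$ is any set of one color or, if $P$ is sequential, of two colors.

If $P$ is a singleton, give its element exactly the colors in $s$. Otherwise, assign a color $c_B\in s$ to each block $B$ so that all of $s$ is used. This is possible because $P$ has at least two blocks when $|s|=2$. We color each block so that $\sigma(B)=\{c_B\}$. Then (3) gives $\sigma(P)=s$.

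A singleton block receives the color $c_B$ only. Let $B$ be a parallel block with components $F_1,\dots,F_n$. Each residue modulo $m$ is represented by three colors, so we can choose colors $d_1,\dots,d_n$ with
$$c_B+d_i\equiv\lambda(F_i)\pmod m,\qquad d_i\ne c_B,\qquad d_1\ne d_2.$$
By the induction hypothesis, color each $F_i$ so that $\sigma(F_i)=\{c_B,d_i\}$ and the branches of $F_i$ have the required codes. Then $\operatorname{code}(F_i)=\lambda(F_i)$, and $\sigma(B)=\{c_B\}$ by (3). By Lemma 5, all branches of $P$ have been treated. ◀

▶ **Example 24.** Let $m=2$, $P=x\cdot(y\parallel z)$, $\lambda(y)=\lambda(z)=0$ and $s=\{1,2\}$. Give $x$, $y$, $z$ the sets of colors $\{1\}$, $\{2,4\}$, $\{2,6\}$. Both branches have code $0$. The colors $4$ and $6$ disappear in $\sigma(y\parallel z)=\{2\}$, and $\sigma(P)=\{1,2\}$.

## 7 From block automata to P-MSO

▶ **Proposition 25.** *Every language recognized by a block automaton is P-MSO definable.*

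**Proof.** Let $Q=\{0,\dots,m-1\}$. The sentence guesses a coloring $\bar X$ and checks that the code of each branch is its state.

Connectivity is MSO definable, hence so are components, blocks, factors and branches. For each $q$ there is an MSO formula $\kappa_q$, with free variables $\bar X$, stating that the whole poset has code $q$. Let $\mathtt{Code}_q(F)$ be its relativization to $F$. Let $\rho_\gamma$ be a Presburger formula for $g^{-1}(\gamma)$, and $\theta_q$ an MSO sentence for $f^{-1}(q)$. Put
$$\mathtt{Type}_\gamma(B)\ \equiv\ \mathcal Q(B,\kappa_0,\dots,\kappa_{m-1},\rho_\gamma)\ \vee\bigvee_{a\in\iota^{-1}(\gamma)}\exists x\,\big(B=\{x\}\wedge a(x)\big).$$
Let $\mathtt{State}_q(F)$ say that some $T\subseteq F$ contains exactly one element of each block of $F$ and satisfies $\theta_q$. Here the quantifiers of $\theta_q$ are relativized to $T$, and then each atom $\gamma(x)$ is replaced by "the block of $F$ containing $x$ satisfies $\mathtt{Type}_\gamma$".

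> $(\dagger)$ Let $F$ be $P$ or a factor of $P$. If every child $G$ of $F$ has $\operatorname{code}(G)=\tau(G)$, then $\mathtt{State}_q(F)$ holds if and only if $q=\tau(F)$.

Indeed, each block $B$ of $F$ is a factor of $P$, and under the hypothesis it satisfies $\mathtt{Type}_\gamma$ exactly for $\gamma=\beta(B)$. Every choice of $T$ is ordered like the blocks of $F$, so $\theta_q$ is evaluated on the word of their types. This includes the empty word when $F=P=\epsilon$.

The required sentence is
$$\exists\bar X\,\exists R\ \Big[(\forall x\ x\in R)\ \wedge\bigvee_{q\in Q_f}\mathtt{State}_q(R)\ \wedge\ \forall F\Big(\mathtt{Branch}(F)\to\bigvee_{q\in Q}\big(\mathtt{Code}_q(F)\wedge\mathtt{State}_q(F)\big)\Big)\Big].$$
Note that the children of $P$ and of its branches are branches of $P$.

If $\tau(P)\in Q_f$, take the coloring of Proposition 23 for $\lambda=\tau$. The sentence holds by $(\dagger)$.

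Conversely, suppose that it holds, with coloring $\bar X$. By $(\dagger)$ and $\prec$-induction, the last conjunct gives $\operatorname{code}(F)=\tau(F)$ for every branch $F$. Then $(\dagger)$ applied to $P$ gives $\tau(P)\in Q_f$. ◀

## 8 From P-MSO to rational expressions

▶ **Proposition 26.** *Every P-MSO definable language is rational.*

**Proof.** Let $V$ be a finite set of variables. A poset over $A$ with a subset for each variable of $V$ is a poset over $A_V=A\times2^V$. We let free first-order variables denote arbitrary subsets as well. An atom holds if it holds for some elements of these subsets, and $\exists x$ ranges over singletons. This does not change the meaning of sentences.

For $\psi$ with free variables in $V$, let $L_V(\psi)\subseteq SP^\diamond(A_V)$ be its set of models. We show by induction on $\psi$ that it is rational.

Atoms are covered by Example 15 and Proposition 21, and boolean connectives by Corollary 22. For $\exists X\,\psi$, with $X\notin V$ after renaming, erase the mark $X$ from the letters of $L_{V\cup\{X\}}(\psi)$. This is a substitution. For $\exists x\,\psi$, first intersect with the language "exactly one element is marked $x$" of Example 15. Universal quantifiers follow by duality.

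It remains to treat $\psi=\mathcal Q(Z,\psi_1,\dots,\psi_n,\rho)$. Let $A_1$ be the set of letters of $A_V$ marked $Z$, and $A_0=A_V\setminus A_1$. By Corollary 22, the languages
$$N=SP^\diamond(A_1)\setminus\{\epsilon\},\qquad K_i=\big(L_V(\psi_i)\cap N\big)\setminus(N\parallel N)$$
are rational, and $K_i$ is the set of sequential models of $\psi_i$ over $A_1$. Let $S\subseteq\mathbb N^n$ be the set of non-zero solutions of $\rho$. Then $K=S[i\mapsto K_i]$ is rational by Theorem 11 and Lemmas 8 and 10. The language $H$ of posets over $A_0\cup\{\xi\}$ with exactly one $\xi$ is rational by Example 15 and Proposition 21.

A non-empty subset is a factor exactly when the poset is obtained by substituting that subset for one element of some poset. Therefore $L_V(\psi)=K\circ_\xi H$. ◀

**Proof of Theorem 13.** Rational languages are definable by Propositions 19 and 25. The converse is Proposition 26. ◀

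We can now justify Remark 7.

▶ **Proposition 27.** *The language $L=(a\parallel\xi)^\omega$ satisfies the side conditions for $^{*\xi}$, but the union $M=\bigcup_{i\in\mathbb N}L^{i\xi}$ of its finite iterates is not P-MSO definable.*

**Proof.** The side conditions are clear. By induction, antichains in members of $L^{i\xi}$ have at most $i+1$ elements. Let $T_0=\xi$ and $T_{n+1}=(a\parallel T_n)^\omega$. Then $T_n$ is sequential, belongs to $M$, and has an antichain of $n+1$ elements.

If $M$ were definable, a block automaton would recognize it, by Propositions 26 and 19. Choose $n_0<n_1<\cdots$ such that all $T_{n_k}$ have the same state. Then $\prod_{k\in\omega}(a\parallel T_{n_k})$ has the same state as $(a\parallel T_{n_0})^\omega\in M$. But its antichains have unbounded size, so it is not in $M$. ◀

## 9 Conclusion

Rational expressions, block automata and P-MSO describe the same languages of $SP^\diamond(A)$. Section 7 shows moreover that $\mathcal Q$ never needs to be nested. The decidability result of [1] also follows.

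▶ **Theorem 28.** *It is decidable whether a P-MSO sentence holds in all posets of $SP^\diamond(A)$.*

**Proof.** It suffices to decide emptiness for a block automaton recognizing the models of the negation. Let $\Gamma_0\subseteq\Gamma$ and $Q_0\subseteq Q$ be the least sets such that:

- $\iota(a)\in\Gamma_0$ and $f(\iota(a))\in Q_0$ for all $a\in A$;
- $f(w)\in Q_0$ for all $w\in\Gamma_0^\diamond$ with at least two elements;
- $g(v)\in\Gamma_0$ for all $v$ supported by $Q_0$ with $|v|\ge2$.

They are computed by finitely many emptiness tests on word-rational and semi-linear sets. By construction, each member of $\Gamma_0$ is the type of a singleton or parallel poset, and each member of $Q_0$ is the state of a sequential poset. By $\prec$-induction, all such types and states are obtained. So the language is empty if and only if $f^{-1}(Q_f)\cap\Gamma_0^\diamond$ is. ◀
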